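\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=28mm,vmargin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Mb}{\overline M}
\newcommand{\bB}{\mathbf B}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Conf}{Conf}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
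\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=*}
\title{Stable base loci of Moriwaki divisors and the hyperelliptic locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the $\Q$-divisors on the moduli space of complex stable
curves of genus $g\ge3$ whose stable base locus lies in the boundary.
For the restricted base locus the answer is given by Moriwaki's
inequalities, and for the augmented base locus by their strict form.
We show that the answer for the stable base locus is mixed: equality
is allowed along $\delta_0$ and $\delta_1$, and is forbidden along
every $\delta_h$ with $h\ge2$. The stable base locus misses all smooth
curves as soon as it misses one smooth hyperelliptic curve.

In particular, for $g\ge4$ every section of every multiple of the
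Moriwaki divisor vanishes on the hyperelliptic locus, and the
biextension line bundle of the Ceresa cycle is not semiample on the
moduli space of curves of compact type. The obstruction has order two
along the hyperelliptic locus, and we compute it from the Szeg\H o kernel.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

The ground field is $\C$, and $g\ge3$. Let $\Mb_g$ be the moduli space
of stable curves of genus $g$, let $M_g$ be the locus of smooth curves,
and let $H_g\subset M_g$ be the hyperelliptic locus. Consider a $\Q$-divisor
\[
 D=a\lambda-\sum_{i=0}^{\lfloor g/2\rfloor}b_i\delta_i,\qquad a>0.
\]
We ask when a multiple of $D$ has no base point in $M_g$, and so defines
a morphism on the space of all smooth curves. In terms of the stable
base locus, the condition is $\bB(D)\cap M_g=\varnothing$.
The stable base locus lies between the restricted and augmented base loci,
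\[
 \bB_-(D)\subset\bB(D)\subset\bB_+(D),
\]
which are defined by perturbing $D$ by small ample divisors \cite{ELMNP}.
For these two loci the answer is known. To state it, put
\begin{equation}\label{eq:mu}
 \mu_0=\frac{g}{8g+4},\qquad
 \mu_h=\frac{h(g-h)}{2g+1}\quad(1\le h\le g/2).
\end{equation}

Cornalba--Harris \cite{CH} proved that $(8g+4)\lambda-g\delta$ has
nonnegative degree on every complete curve meeting $M_g$. Moriwaki
\cite{Mor} replaced this divisor by
\[
 \mathsf M=(8g+4)\lambda-g\delta_0-\sum_{h\ge1}4h(g-h)\delta_h
 =(8g+4)\Bigl(\lambda-\sum_i\mu_i\delta_i\Bigr),
\]
now called the Moriwaki divisor. He showed that $\bB_-(D)$ misses $M_g$
exactly when $b_i\le a\mu_i$ for all $i$. Cacciola--Lopez--Viviani
\cite{CLV} showed that $\bB_+(D)$ misses $M_g$ exactly when all these
inequalities are strict, and applied this to the log canonical models
of $\Mb_g$. Their theorem and Moriwaki's leave the stable base locus
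undecided on the facets $b_i=a\mu_i$, and in particular for $\mathsf M$
itself. Finite generation \cite{BCHM} applies to the Cornalba--Harris
divisor, which is proportional to a klt log canonical divisor. To our
knowledge, the general case has remained open. We settle it in every genus.

\begin{theorem}[Stable base loci; Theorem~\ref{thm:main}]\label{intro:main}
Let $D=a\lambda-\sum b_i\delta_i$ be a $\Q$-divisor on $\Mb_g$ with $a>0$.
The following are equivalent:
\begin{enumerate}
\item $\bB(D)\cap M_g=\varnothing$;
\item $H_g\not\subset\bB(D)$;
\item $b_0\le a\mu_0$, $b_1\le a\mu_1$, and $b_h<a\mu_h$ for $2\le h\le g/2$.
\end{enumerate}
\end{theorem}

The case $a\le0$ is elementary; see Remark~\ref{rem:nonpositive}.
We deduce the theorem from two statements about modular forms, that is,
sections of powers of $\lambda$ on the stack of smooth curves.
Write $\ord_i(s)$ for the order of such a form along $\delta_i$.

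\begin{theorem}[Orders of vanishing; Theorems~\ref{thm:bound} and~\ref{thm:existence}]
\label{intro:orders}
\leavevmode
\begin{enumerate}
\item If a modular form $s$ of weight $k>0$ is not identically zero on $H_g$, then
\[
 \ord_0(s)\le k\mu_0,\qquad\ord_1(s)\le k\mu_1,\qquad
 \ord_h(s)<k\mu_h\quad(h\ge2).
\]
\item There is a constant $c=c(g)$ with the following property. For every
sufficiently divisible $k>0$ and every point of $M_g$, some modular form
$s$ of weight $k$ is nonzero at that point and satisfies
\[
 \ord_0(s)\ge k\mu_0,\qquad\ord_1(s)\ge k\mu_1,\qquad
 \ord_h(s)\ge k\mu_h-c\quad(h\ge2).
\]
\end{enumerate}
\end{theorem}

The weak inequalities in (1) are the ones underlying the sharpness of
the results of \cite{CH,Mor}. The new assertion in (1) is strictness
for $h\ge2$. By (2), the loss remains bounded as the weight grows,
so asymptotic orders of vanishing do not detect it.

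The divisor $\mathsf M$ also comes from Hodge theory. Hain--Reed \cite{HR}
identified it with the extended biextension line bundle of the Ceresa
normal function. On curves of compact type this bundle carries a smooth
semipositive metric \cite{Hain}. For pure integral variations, the
Griffiths line bundle is semiample by a theorem of
Bakker--Filipazzi--Mauri--Tsimerman \cite{BFMT}. The corresponding
statement fails for the Ceresa biextension.

\begin{corollary}[The Moriwaki divisor; Corollary~\ref{cor:moriwaki}]
\label{intro:moriwaki}
If $g=3$, then $\bB(\mathsf M)\cap M_g=\varnothing$. If $g\ge4$, then
$H_g\subset\bB(\mathsf M)$, and the biextension line bundle is not
semiample on the moduli space of curves of compact type.
\end{corollary}

Keel \cite{Keel} gave a nef and big line bundle on the square of a complex
curve which is trivial on the diagonal, but has no power trivial on
all its infinitesimal neighbourhoods. Our obstruction is of the same
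nature. Near $H_g$, a power of $\lambda$ has a classical frame $\Phi$,
the product of the nonvanishing theta constants \cite{Igusa,SM}.
Suppose that $s$ violates (1) for some $h\ge2$. The weight-zero quotient
$F$ of powers of $s$ and $\Phi$ is then constant on $H_g$, and the
Hessian of $\log F$ gives a quartic differential on each hyperelliptic curve.
We let $2h+1$ branch points collide and show that this differential has
a nonzero limit. On the other hand, a differential of this kind which
stays bounded in such a collision must be zero. The latter statement
extends an argument of Keel--McKernan \cite{KMc} for symmetric divisors
on $\Mb_{0,n}$.

For (2), we use Moriwaki's theorem to build a multiplier ideal on the log
canonical model of the Cornalba--Harris divisor. This adapts the
multiplier-ideal treatment of restricted base loci in \cite{ELMNP,CDB}.
Working on that model avoids any loss along $\delta_0$.

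Section~\ref{sec:preliminaries} collects the facts on theta constants and
their degenerations. We prove the two parts of Theorem~\ref{intro:orders}
in Sections~\ref{sec:obstruction} and~\ref{sec:existence}, and derive the
statements on base loci in Section~\ref{sec:base-loci}.
Appendix~\ref{sec:symmetric} contains the lemma on symmetric functions.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Modular forms and base loci}

We write $\cM_g\subset\overline{\cM}_g$ for the moduli stacks, and identify
the rational Picard groups of $\overline{\cM}_g$ and $\Mb_g$. The classes
$\lambda$, $\delta_i$ and $\delta=\sum\delta_i$ are those of the stack.
A \emph{modular form of weight $k$} is an algebraic section of $\lambda^k$
on $\cM_g$. Its order $\ord_i$ is measured in the parameter $t$ of a
smoothing $uv=t$ of the node. For $m$ sufficiently divisible,
\begin{equation}\label{eq:sections}
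 H^0(\Mb_g,mD)=\{s\text{ of weight }ma:\ \ord_i(s)\ge mb_i\text{ for all }i\}.
\end{equation}
A \emph{frame} of a line bundle is a nowhere-vanishing section.

The restricted base locus $\bB_-(D)$ is the union of the loci $\bB(D+A)$
over all ample $\Q$-divisors $A$. We use Moriwaki's weak positivity
theorem in the following form.

\begin{theorem}[Moriwaki \cite{Mor}]\label{thm:moriwaki}
We have $\bB_-(\mathsf M)\cap M_g=\varnothing$.
\end{theorem}

\subsection{Theta constants of hyperelliptic curves}\label{sec:theta}

Our reference is \cite[Chapter IIIa, \S\S6 and 8]{Mum}. Put $n=2g+2$, and
let $\Conf_n\subset\C^n$ be the set of tuples with distinct entries.
For $e\in\Conf_n$, let $C_e$ be the curve
\[
 y^2=f(x;e)=\prod_{i=1}^n(x-e_i),
\]
with Weierstrass points $w_1,\ldots,w_n$. Set
\[
 \Sigma=\Bigl\{\sigma\in\{\pm1\}^n:\sum_i\sigma_i=0\Bigr\},\qquad N=|\Sigma|.
\]
By symmetry and the relation $\sum_j\sigma_i\sigma_j=0$,
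\begin{equation}\label{eq:moment}
 \sum_{\sigma\in\Sigma}\sigma_i\sigma_j=-\frac{N}{2g+1}\qquad(i\ne j).
\end{equation}

The theta characteristics of $C_e$ without sections are the classes
$\kappa_\sigma=\sum_{\sigma_i=1}w_i-g^1_2$. Each occurs twice, as
$\kappa_\sigma=\kappa_{-\sigma}$. A subset $T\subset\{1,\ldots,n\}$ of even
size gives a two-torsion class $\eta_T=\sum_{i\in T}w_i-\frac{|T|}2g^1_2$, and
\begin{equation}\label{eq:parity}
 h^0(\kappa_\sigma+\eta_T)=\frac12\Bigl|\sum_{i\in T}\sigma_i\Bigr|.
\end{equation}

On the Kuranishi space $\Def(C_e)$, choose a symplectic homology basis.
Let $\omega_1,\ldots,\omega_g$ be the normalized differentials and $\tau$ the
period matrix. Let $\theta_\sigma(z,\tau)$ be the theta function with
characteristic $\kappa_\sigma$; it is even in $z$. The section
\[
 \vartheta_\sigma=\theta_\sigma(0,\tau)^8\,
   (\omega_1\wedge\cdots\wedge\omega_g)^{\otimes4}
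\]
is a frame of $\lambda^4$ on $\Def(C_e)$, independent of the basis. It is
algebraic on the level-two cover of $\cM_g$, to which $\Conf_n$ maps.
Thomae's formula reads
\begin{equation}\label{eq:thomae}
 \vartheta_\sigma(C_e)=\mathrm{const}\cdot
 \prod_{i<j}(e_i-e_j)^{1+\sigma_i\sigma_j}\,
 \Bigl(\frac{dx}y\wedge\cdots\wedge\frac{x^{g-1}dx}y\Bigr)^{\otimes4},
\end{equation}
with a nonzero constant. We put
\[
 \Phi=\prod_{\sigma\in\Sigma}\vartheta_\sigma.
\]
This frame of $\lambda^{4N}$ on $\Def(C_e)$ does not involve the ordering
of the branch points, and is compatible with all isomorphisms of curves.

\subsection{Separating degenerations}\label{sec:arcs}

Fix $1\le h\le g/2$, and put $r=2h+1$ and $I=\{1,\ldots,r\}$. Then $r\le n/2$.
Choose distinct numbers $e_1',\ldots,e_r'$ and distinct nonzero numbers
$e_{r+1},\ldots,e_n$, and set
\[
 e_i=\varepsilon e_i'\qquad(i\in I).
\]
Over the disc with parameter $\sqrt\varepsilon$, the curves $C_e$ extend to
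a stable family. Its central fibre is $C_0=C_1\cup C_2$, where
\[
 C_1:\ y^2=\prod_{i\in I}(x-e_i'),\qquad
 C_2:\ y^2=x\prod_{l\notin I}(x-e_l).
\]
These curves have genera $h$ and $g-h$. The point $x=\infty$ of $C_1$ is
glued to the point $x=0$ of $C_2$. Near the node the family is
$uv=\sqrt\varepsilon$ with $u^2=x$, and the hyperelliptic involution $\iota$
sends $(u,v)$ to $(-u,-v)$.

Let $U$ be a small ball representing $\Def(C_0)$. The involution acts on $U$.
We linearize it by coordinates consisting of $2g-1$ invariant functions,
one of which is an equation $t$ of $\delta_h$, and anti-invariant functions
$\zeta_1,\ldots,\zeta_{g-2}$. Our family gives an arc $\gamma$ in the fixed locus
$\{\zeta=0\}$, with
\[
 \ord_\gamma t=1,\qquad\ord_\gamma\varepsilon=2.
\]
We call $\gamma$ an \emph{$h$-arc}. In a homology basis adapted to
$C_1\cup C_2$, the period matrix is holomorphic on $U$ and block diagonal along
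$t=0$. Thus each $\vartheta_\sigma$ is a holomorphic section of $\lambda^4$ on $U$.
Its behaviour depends on the odd integer
\[
 d_\sigma=\sum_{i\in I}\sigma_i.
\]

\begin{lemma}[Orders of theta constants]\label{lem:orders}
Let $\gamma$ be an $h$-arc.
\begin{enumerate}
\item We have $\ord_\gamma\vartheta_\sigma=d_\sigma^2-1$ and
$\ord_\gamma\Phi=\sum_\sigma(d_\sigma^2-1)=4N\mu_h$.
\item If $|d_\sigma|\le3$, then $t^{1-d_\sigma^2}\vartheta_\sigma$ is a frame of
$\lambda^4$ on a neighbourhood of $C_0$ in $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
The product in \eqref{eq:thomae} has order
\[
 2\sum_{i<j\le r}(1+\sigma_i\sigma_j)=d_\sigma^2+r(r-2)
\]
along $\gamma$. Hence $\ord_\gamma\vartheta_\sigma-d_\sigma^2$ does not depend on
$\sigma$. The even theta constants have no common zero on the Siegel space,
so one of them is nonzero at $C_0$. It is then nonzero on the nearby curves
$C_e$, and is therefore one of the $\theta_\sigma$. Thus the least of the
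orders $\ord_\gamma\vartheta_\sigma$ is zero. The least value of $d_\sigma^2$ is
one, which gives the first formula. By \eqref{eq:moment},
\[
 \frac1N\sum_\sigma(d_\sigma^2-1)=r-1-\frac{r(r-1)}{2g+1}
 =\frac{4h(g-h)}{2g+1}.
\]

For $|d_\sigma|=1$, assertion (2) follows from (1). Suppose that $|d_\sigma|=3$.
Along $t=0$, the constant $\theta_\sigma(0,\tau)$ is a product of theta constants
of genera $h$ and $g-h$. Let $\kappa_1$ be the characteristic of the first factor.
The classes $\eta_T$, for even $T\subset I$, specialize to the $2^{2h}$
two-torsion points of the Jacobian of $C_1$. Since $\kappa_\sigma$ is even,
the sum of $(-1)^{h^0(\kappa_\sigma+\eta_T)}$ over these $T$ is $2^h$ if
$\kappa_1$ is even, and $-2^h$ if it is odd. By \eqref{eq:parity}, with
$\ii=\sqrt{-1}$, this sum equals
\[
 \frac12\Bigl(\prod_{j\in I}(1+\ii\sigma_j)+\prod_{j\in I}(1-\ii\sigma_j)\Bigr)
 =2^{r/2}\cos\frac{\pi d_\sigma}4=-2^h.
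\]
So $\kappa_1$ is odd, and $\theta_\sigma(0,\tau)$ vanishes on the whole divisor
$t=0$. Consequently $t^{-8}\vartheta_\sigma$ is holomorphic on $U$. It is nonzero
at $C_0$ by (1).
\end{proof}

\section{The obstruction along the hyperelliptic locus}\label{sec:obstruction}

We attach a quartic differential to every function which is constant along
the hyperelliptic locus and invariant under the involution. We compute it for
quotients of theta constants, and then apply the result to a modular form.

\subsection{Hessians and quartic differentials}

Let $C=C_e$. We identify the cotangent spaces of $\Def(C)$ with spaces of
quadratic differentials by the Kodaira--Spencer map, scaled so that
$d\tau_{ab}=2\pi\ii\,\omega_a\omega_b$. The fixed locus of $\iota$ in $\Def(C)$
parametrizes the hyperelliptic deformations. Its conormal space consists of
the anti-invariant differentials
\begin{equation}\label{eq:conormal}
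 P(x)\,\frac{dx^2}{y},\qquad\deg P\le g-3.
\end{equation}

\begin{definition}\label{def:quartic}
A holomorphic germ $G$ on $\Def(C)$ is \emph{admissible} if it is
$\iota$-invariant and constant on the fixed locus. Such a germ has a critical
point at $C$, and hence a Hessian $d^2G\in\Sym^2H^0(C,K_C^2)$. We let
$Q(G)\in H^0(C,K_C^4)$ be the image of $d^2G$ under multiplication.
\end{definition}

The map $G\mapsto Q(G)$ is linear. Take coordinates linearizing $\iota$, let
$\zeta_j$ be the anti-invariant ones, and let $\beta_j$ be the quadratic
differential $d\zeta_j$. An admissible germ is constant modulo $(\zeta)^2$, so
\begin{equation}\label{eq:Q-coordinates}
 Q(G)=\sum_{i,j}\frac{\partial^2G}{\partial\zeta_i\partial\zeta_j}\,\beta_i\beta_j.
\end{equation}
By \eqref{eq:conormal}, this has the form
\begin{equation}\label{eq:Q-shape}
 Q(G)=\frac{A(x)}{f(x;e)}\,dx^4,\qquad\deg A\le n-8.
\end{equation}

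\subsection{Quotients of theta constants}

For $\sigma\in\Sigma$, put
\[
 \varphi_\sigma(x)=\frac14\sum_{i=1}^n\sigma_i\log(x-e_i).
\]

\begin{proposition}[The Hessian of a theta quotient]\label{prop:hessian}
Let $(c_\sigma)_{\sigma\in\Sigma}$ be complex numbers such that
\begin{equation}\label{eq:balanced}
 \sum_\sigma c_\sigma\sigma_i\sigma_j=0\qquad(1\le i,j\le n).
\end{equation}
Then $G=\sum_\sigma c_\sigma\log\theta_\sigma(0,\tau)$ is admissible, and
\[
 Q(G)=\frac16\sum_\sigma c_\sigma\,(d\varphi_\sigma)^4.
\]
\end{proposition}
\begin{proof}
The case $i=j$ of \eqref{eq:balanced} gives $\sum c_\sigma=0$. Hence $G$ is
constant on the fixed locus, by \eqref{eq:thomae}. It is invariant because
$\iota$ acts as $-1$ on homology and so preserves $\tau$.

\emph{Step 1. Classical identities.}
Let $p,q$ lie in a small disc of $C$ on which $x$ is a coordinate. We evaluate all
differentials in this coordinate. Let $E(p,q)\sim x(p)-x(q)$ be the prime form,
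and let $B(p,q)\sim(x(p)-x(q))^{-2}$ be the normalized bidifferential. Put
\[
 \ell_\sigma(z)=\log\theta_\sigma(z,\tau),\qquad
 \partial_p=\sum_a\omega_a(p)\frac{\partial}{\partial z_a},\qquad
 u_\sigma=\varphi_\sigma(x(p))-\varphi_\sigma(x(q)).
\]
The Szeg\H o kernel $S_\sigma$ satisfies
\begin{gather}
 S_\sigma(p,q)=\frac{\theta_\sigma(\int_q^p\omega,\tau)}
   {\theta_\sigma(0,\tau)E(p,q)}=\frac{\cosh u_\sigma}{x(p)-x(q)},
   \label{eq:szego}\\
 S_\sigma(p,q)^2=B(p,q)+\partial_p\partial_q\ell_\sigma(0).\label{eq:fay}
\end{gather}
The first equality is its definition. For the second, see \cite[Chapter I]{Fay}
or the case of double covers in \cite{Nak}. The third is
\cite[Corollary 2.12]{Fay}.

Let $\xi_q$ be the tangent vector to $\Def(C)$ which evaluates a quadratic
differential at $q$. It is tangent to a Schiffer variation, which reglues a
small disc about $q$ and leaves the rest of the curve unchanged. For $p$ outside
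that disc, the variational formulas of Schiffer and Rauch \cite{Rauch} are
\begin{equation}\label{eq:rauch}
 \xi_q\,\omega_a(p)=B(p,q)\,\omega_a(q),\qquad
 \xi_q\,\tau_{ab}=2\pi\ii\,\omega_a(q)\omega_b(q).
\end{equation}
The second is the $b$-period of the first, so the two normalizations agree.
The heat equation now gives $\xi_q\theta_\sigma=\frac12\partial_q^2\theta_\sigma$
at fixed $z$, that is,
\begin{equation}\label{eq:heat}
 \xi_q\,\ell_\sigma=\tfrac12\,\partial_q^2\ell_\sigma
     +\tfrac12\,(\partial_q\ell_\sigma)^2.
\end{equation}

\emph{Step 2. The Hessian at two distinct points.}
Odd derivatives of $\ell_\sigma$ vanish at $z=0$. By \eqref{eq:heat}, at every
point of $\Def(C)$ the covector $dG$ is the quadratic differential
\[
 p\longmapsto\frac12\sum_\sigma c_\sigma\,\partial_p^2\ell_\sigma(0).
\]
Since $dG$ vanishes at $C$, the derivative of this expression along $\xi_q$ is
$d^2G(\xi_p,\xi_q)$. For $p\ne q$, we differentiate $\ell_\sigma$ by \eqref{eq:heat}
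and the coefficients of $\partial_p$ by \eqref{eq:rauch}. With all derivatives
taken at $z=0$, we obtain
\begin{align}
 2\,d^2G(\xi_p,\xi_q)
 &=\sum_\sigma c_\sigma\Bigl(\tfrac12\,\partial_p^2\partial_q^2\ell_\sigma
   +(\partial_p\partial_q\ell_\sigma)^2
   +2B(p,q)\,\partial_p\partial_q\ell_\sigma\Bigr)\notag\\
 &=\sum_\sigma c_\sigma\Bigl(\tfrac12\,\partial_p^2\partial_q^2\ell_\sigma
   +S_\sigma(p,q)^4\Bigr).\label{eq:two-point}
\end{align}
The last equality uses \eqref{eq:fay} and $\sum c_\sigma=0$.

\emph{Step 3. Restriction to the diagonal.}
Put $w=x(p)-x(q)$ and $\Pi=\sum c_\sigma\varphi_\sigma'(x(q))^4$. The square
$u_\sigma^2$ is a quadratic form in $\sigma$, so \eqref{eq:balanced} gives
\[
 \sum c_\sigma=0,\qquad\sum c_\sigma u_\sigma^2=0,\qquad
 \sum c_\sigma u_\sigma^4=\Pi w^4+O(w^5).
\]
The coefficients of $u^4$ in $\cosh^4u$, $\cosh^2u$ and $\log\cosh u$ are
$\frac53$, $\frac13$ and $-\frac1{12}$. Therefore \eqref{eq:szego} and
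\eqref{eq:fay} yield
\begin{align}
 \sum c_\sigma S_\sigma(p,q)^4&=\tfrac53\,\Pi+O(w),\label{eq:exp1}\\
 \sum c_\sigma\,\partial_p\partial_q\ell_\sigma(0)
   &=\tfrac13\,\Pi w^2+O(w^3),\label{eq:exp2}\\
 \sum c_\sigma\bigl(\ell_\sigma(\textstyle\int_q^p\omega)-\ell_\sigma(0)\bigr)
   &=-\tfrac1{12}\,\Pi w^4+O(w^5).\label{eq:exp3}
\end{align}
Taylor's formula for the even function $\ell_\sigma$ gives
\[
 \ell_\sigma\Bigl(\int_q^p\omega\Bigr)-\ell_\sigma(0)
 =\frac12\int_q^p\!\!\int_q^p\partial_{p'}\partial_{p''}\ell_\sigma(0)\,dx'\,dx''
  +\frac{w^4}{24}\,\partial_q^4\ell_\sigma(0)+O(w^5).
\]
We sum with weights $c_\sigma$. The double integral of $(x'-x'')^2$ is $w^4/6$,
so by \eqref{eq:exp2} the first term contributes $\Pi w^4/36$. Comparing with
\eqref{eq:exp3}, we find
\[
 \sum c_\sigma\,\partial_q^4\ell_\sigma(0)
 =24\Bigl(-\frac1{12}-\frac1{36}\Bigr)\Pi=-\frac83\,\Pi.
\]
Finally, let $p\to q$ in \eqref{eq:two-point} and use \eqref{eq:exp1}. This gives
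$2\,d^2G(\xi_q,\xi_q)=-\frac43\Pi+\frac53\Pi=\frac13\Pi$. The value of $Q(G)$ at
$q$ is $d^2G(\xi_q,\xi_q)$, and the formula follows.
\end{proof}

\subsection{Forms which do not vanish on the hyperelliptic locus}

We shall use Lemma~\ref{lem:symmetric} twice. It says that a symmetric,
translation-invariant regular function on $\Conf_n$, homogeneous of degree less
than $n-r$, is a polynomial if it stays bounded when $r$ points collide.
Here $2\le r\le n/2$.

\begin{theorem}\label{thm:bound}
Let $s$ be a modular form of weight $k>0$ which is not identically zero on $H_g$.
Then $\ord_i(s)\le k\mu_i$ for all $i$, and the inequality is strict for $i\ge2$.
\end{theorem}
\begin{proof}
For every $e\in\Conf_n$, consider the holomorphic germ
\[
 F=s^{4N}/\Phi^k\qquad\text{on }\Def(C_e).
\]
It is compatible with isomorphisms of curves, and in particular is
$\iota$-invariant. These germs come from one rational function on the level-two
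cover. Hence $R_0(e)=F(C_e)$ is a nonzero regular function on $\Conf_n$, which is
symmetric, translation-invariant and homogeneous of degree zero.

\emph{Step 1. The weak inequalities.}
Let $\varepsilon=e_1-e_2$ tend to zero. The limit of $C_e$ is irreducible with one
node, whose smoothing parameter has order two in $\varepsilon$. The differentials
$x^jdx/y$, $0\le j<g$, remain a basis in the limit. By \eqref{eq:thomae} and
\eqref{eq:moment}, the order of $\Phi$ in $\varepsilon$ is
$\sum_\sigma(1+\sigma_1\sigma_2)=8N\mu_0$. So $R_0$ has order at least
$8N(\ord_0(s)-k\mu_0)$ along each diagonal. If this number were positive, $R_0$
would be a polynomial of degree zero with a zero. Thus $\ord_0(s)\le k\mu_0$.

Now let $h\ge1$, and suppose that $\ord_h(s)\ge k\mu_h$. Take any $h$-arc $\gamma$,
with the notation of Section~\ref{sec:arcs}. Then
\[
 s'=t^{-4Nk\mu_h}s^{4N}
\]
is holomorphic on $U$, and $\ord_\gamma R_0=\ord_\gamma s'\ge0$ by
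Lemma~\ref{lem:orders}(1). Lemma~\ref{lem:symmetric} shows that $R_0$ is a nonzero
constant. Consequently $s'$ is nonzero at $C_0$, and $\ord_h(s)=k\mu_h$.

It remains to exclude this equality for $h\ge2$, so we assume it from now on.
As $R_0$ is a nonzero constant, $\log F$ is admissible at every $C_e$.
By \eqref{eq:Q-shape}, we may write
\[
 Q_e:=Q(\log F)=\frac{A(x;e)}{f(x;e)}\,dx^4,\qquad\deg_xA\le n-8.
\]
The coefficients of $A$ are regular functions on $\Conf_n$, since $F$ is algebraic.

\emph{Step 2. A frame at the boundary.}
Both values $|d_\sigma|=1$ and $|d_\sigma|=3$ occur. We can therefore choose rational
numbers $m_\sigma$, depending only on $|d_\sigma|$ and zero for $|d_\sigma|\ge5$, with
\[
 \sum m_\sigma=N,\qquad\sum m_\sigma d_\sigma^2=\sum d_\sigma^2.
\]
Put $c_\sigma=m_\sigma-1$. The matrix $(\sum_\sigma c_\sigma\sigma_i\sigma_j)_{i,j}$
has zero diagonal. It is invariant under permutations preserving $I$, so its
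off-diagonal entries are constant on each block of the partition $I\sqcup I^c$.
The sum of the entries of each block is $\pm\sum c_\sigma d_\sigma^2=0$.
Hence \eqref{eq:balanced} holds.

Near a point of $\gamma$ with $t\ne0$, and up to an additive constant, we write
$\log F=G_1+G_2$, where
\[
 G_1=\log s^{4N}-k\sum_\sigma m_\sigma\log\vartheta_\sigma,\qquad
 G_2=8k\sum_\sigma c_\sigma\log\theta_\sigma(0,\tau).
\]
Sections are read here in the frame $\omega_1\wedge\cdots\wedge\omega_g$ of $\lambda$.
The germ $G_2$ is admissible by Proposition~\ref{prop:hessian}, and hence so is $G_1$.
Since $\sum m_\sigma(d_\sigma^2-1)=4N\mu_h$, the powers of $t$ cancel:
\[
 G_1=\log s'-k\sum_{|d_\sigma|\le3}m_\sigma
      \log\bigl(t^{1-d_\sigma^2}\vartheta_\sigma\bigr).
\]
By Step~1 and Lemma~\ref{lem:orders}(2), $G_1$ extends holomorphically to a
neighbourhood of $C_0$ in $U$.

\emph{Step 3. The limit of $Q_e$.}
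We let $\varepsilon\to0$ along $\gamma$, with $x$ in a compact subset of
$\C\setminus\{0,e_{r+1},\ldots,e_n\}$. The Kodaira--Spencer map identifies
$\Omega^1_U(\log\delta_h)$ with the direct image of the square of the relative
dualizing sheaf. Thus the differentials $\beta_j=d\zeta_j$ converge to anti-invariant
quadratic differentials on $C_2$, with at most double poles at the node.
In the coordinate $u=\sqrt x$, each limit is an odd function times $du^2$, so its
pole is at most simple. A product of two limits is therefore $O(u^{-2})\,du^4$,
which is $O(x^{-3})\,dx^4$. By \eqref{eq:Q-coordinates} and Step~2, $Q(G_1)$
converges, and
\[
 \lim Q(G_1)=O(x^{-3})\,dx^4\qquad(x\to0).
\]
On the other hand, $d\varphi_\sigma$ converges to $(d_\sigma/4x+O(1))\,dx$.
By Proposition~\ref{prop:hessian}, $Q(G_2)$ converges as well, and we conclude that
\begin{equation}\label{eq:limit}
 \lim Q_e=\Bigl(\frac{k}{192}\sum_\sigma c_\sigma d_\sigma^4\Bigr)\frac{dx^4}{x^4}
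      +O(x^{-3})\,dx^4.
\end{equation}
Using $\sum c_\sigma=\sum c_\sigma d_\sigma^2=0$ and the support of $m_\sigma$, we get
\begin{equation}\label{eq:sign}
 \sum_\sigma c_\sigma d_\sigma^4
 =\sum_\sigma c_\sigma(d_\sigma^2-1)(d_\sigma^2-9)
 =-\sum_{|d_\sigma|\ge5}(d_\sigma^2-1)(d_\sigma^2-9).
\end{equation}
The odd numbers $r$ and $n-r$ are at least five, so the last sum is nonempty and
positive. Thus $Q_e$ has a finite nonzero limit along every $h$-arc.

\emph{Step 4. Vanishing of $Q_e$.}
Let $R(e)$ be the coefficient of $x^{n-8}$ in $A(x;e)$. Then
$Q_e=(R(e)x^{-8}+O(x^{-9}))\,dx^4$ at infinity. The differential $Q_e$ is
compatible with isomorphisms of curves. Applying this to permutations and affine
maps, we see that $R$ is symmetric, translation-invariant and homogeneous of degree
four. Applying it to the inversion $x\mapsto1/(x-x_0)$, we get
\begin{equation}\label{eq:inversion}
 R\Bigl(\frac1{e_1-x_0},\ldots,\frac1{e_n-x_0}\Bigr)=\frac{A(x_0;e)}{f(x_0;e)}.
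\end{equation}

By Step~3, the polynomials $A(x;e)$ converge along every $h$-arc, so $R$ is bounded
there. Since $4<n-r$, Lemma~\ref{lem:symmetric} shows that $R$ is a polynomial.
The right side of \eqref{eq:inversion} has at most simple poles in $x_0$.
Hence $R$ has degree at most one in each variable, and is a multiple of the fourth
elementary symmetric polynomial. That polynomial is not translation-invariant, so
$R=0$. Now \eqref{eq:inversion} gives $Q_e=0$ for all $e$, contrary to Step~3.
\end{proof}

\begin{remark}
For $h=1$ all the integers $d_\sigma$ satisfy $|d_\sigma|\le3$, and \eqref{eq:sign}
is zero. In that case Lemma~\ref{lem:orders} shows that $t^{-4N\mu_1}\Phi$ is itself
a frame near $C_0$. This accounts for the special role of $\delta_1$.
\end{remark}

\section{Modular forms with bounded loss}\label{sec:existence}

\subsection{Sections of a log canonical divisor}

\begin{proposition}\label{prop:bounded}
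Let $(X,\Gamma)$ be a projective $\Q$-factorial klt pair, with $\Gamma$ a
$\Q$-divisor, and assume that $L=K_X+\Gamma$ is big. Let $E=\sum c_iE_i$ be an
effective $\Q$-divisor with prime components $E_i$. There is a constant $c$ such
that, for every sufficiently divisible $m>0$ and every point
\[
 x\notin\bB_-(L-E)\cup\Supp E,
\]
some section of $mL$ is nonzero at $x$ and has order at least $mc_i-c$ along each $E_i$.
\end{proposition}
\begin{proof}
\emph{Step 1. The log canonical model.}
By \cite[Theorem 1.2]{BCHM}, the pair has a log canonical model $(Y,\Gamma_Y)$.
It is klt, and $A=K_Y+\Gamma_Y$ is ample. On a common log resolution
$X\xleftarrow{\pi}W\xrightarrow{\rho}Y$, write
\[
 \pi^*L=\rho^*A+Z,\qquad K_W+\Gamma_W=\rho^*A,
\]
with $Z$ effective and $\rho$-exceptional. Fix $m_0$ such that $m_0L$ is Cartier
and $m_0A$ is very ample. For $m_0\mid m$, the first equality identifies the
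sections of $mL$ and $mA$. Let $E_i'\subset W$ be the strict transform of $E_i$, and
let $z_i$ and $\gamma_i$ be its coefficients in $Z$ and $\Gamma_W$. Fix $0<\alpha<1$
such that all coefficients of $\Gamma_W$ are at most $1-\alpha$.

It suffices to treat $m=l+(\dim X+2)m_0$, where $l$ is a positive multiple of $m_0$.
Choose $w\in W$ over $x$, and put $y=\rho(w)$.

\emph{Step 2. Divisors of small multiplicity over $y$.}
The divisor $L-E$ is pseudo-effective, since $\bB_-(L-E)\ne X$. Hence
\[
 L'=L-(1-1/l)E=(1-1/l)(L-E)+(1/l)L
\]
is big. As $L'=(L-E)+E/l$, we also have $x\notin\bB_-(L')$. Write $L'\sim_\Q H+P$
with $H$ ample and $P$ effective. For rational $\epsilon>0$, choose an effective
$P_\epsilon\sim_\Q L'+\epsilon H$ avoiding $x$. The effective divisor
\[
 \frac{P_\epsilon+\epsilon P}{1+\epsilon}+(1-1/l)E\sim_\Q L
\]
pulls back to $\rho^*G_\epsilon+Z$, for an effective $G_\epsilon\sim_\Q A$.
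The multiplicity of this pullback at $w$ tends to zero with $\epsilon$. Therefore
$w\notin\Supp Z$, and
\begin{equation}\label{eq:G-eps}
 \mult_w\rho^*G_\epsilon\longrightarrow0,\qquad
 \ord_{E_i'}\rho^*G_\epsilon\ge(1-1/l)c_i-z_i.
\end{equation}

By the Izumi--Rees theorem \cite{Rees}, any two divisorial valuations centred at a
closed point of a normal variety bound each other up to constant factors on its
local ring. So $\mult_{w'}\rho^*G_\epsilon\to0$ for every $w'\in\rho^{-1}(y)$.
Multiplicity is upper semicontinuous and the fibre is quasi-compact. We can thus
choose finitely many $G_\epsilon$ such that, at each point of the fibre, one of their
pullbacks has multiplicity less than $\alpha/l$. Take $p>0$ such that the divisors
$pG_\epsilon$ so chosen all belong to $|pA|$. Let $\mathfrak b\subset\cO_Y$ be the base
ideal of the linear system which they span.

\emph{Step 3. The multiplier ideal.}
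Let $\cJ=\cJ((Y,\Gamma_Y);\mathfrak b^{l/p})$. The ideal $\mathfrak b\cO_W$ has
order less than $p\alpha/l$ at each point of $\rho^{-1}(y)$. Hence
$(W,\mathfrak b^{l/(p\alpha)})$ is klt near this fibre. The pair $(W,\Supp\Gamma_W)$
is lc. Taking the convex combination with weights $\alpha$ and $1-\alpha$, we find
that $(W,\Gamma_W,\mathfrak b^{l/p})$ is sub-klt near the fibre. Thus $\cJ_y=\cO_{Y,y}$.

Nadel vanishing \cite[\S9.4]{Laz} gives
\[
 H^j(Y,\cO_Y(m'A)\otimes\cJ)=0\qquad(j>0,\ m_0\mid m',\ m'>l+1).
\]
By Castelnuovo--Mumford regularity with respect to $m_0A$, the sheaf
$\cO_Y(mA)\otimes\cJ$ is globally generated. Choose a section which is nonzero
at $y$. Since $w\notin\Supp Z$, the corresponding section $s$ of $mL$ is nonzero at $x$.

By \eqref{eq:G-eps}, local sections of $\cJ$ have order greater than
$(l-1)c_i-lz_i+\gamma_i-1$ along $E_i'$. Passing from $mA$ to $mL$ adds
$mz_i\ge lz_i$. Hence
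\[
 \ord_{E_i}(s)>(l-1)c_i+\gamma_i-1.
\]
As $m-l$ does not depend on $m$ or $x$, this gives the required constant.
\end{proof}

\subsection{The Cornalba--Harris divisor}

\begin{theorem}\label{thm:existence}
There is a constant $c=c(g)$ such that, for every sufficiently divisible $k>0$ and
every $x\in M_g$, there is a modular form $s$ of weight $k$ with $s(x)\ne0$ and
\[
 \ord_0(s)\ge k\mu_0,\qquad\ord_1(s)\ge k\mu_1,\qquad
 \ord_h(s)\ge k\mu_h-c\quad(h\ge2).
\]
\end{theorem}
\begin{proof}
The canonical class of the stack is $13\lambda-2\delta$ \cite{HM}, so
\[
 L:=13(\lambda-\mu_0\delta)=K_{\overline{\cM}_g}+\frac{3g+8}{8g+4}\,\delta.
\]
The last coefficient lies in $(0,1)$, and $\delta$ has normal crossings.
Since $\Mb_g$ is locally a finite quotient of a smooth chart, it is $\Q$-factorial
and $L=K_{\Mb_g}+\Gamma$ for a klt pair \cite[Proposition 5.20]{KM}.

By \cite{Tei}, the theta-null divisor is a positive multiple of
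\[
 (2^g+1)\lambda-2^{g-3}\delta_0-\sum_{h\ge1}(2^h-1)(2^{g-h}-1)\delta_h.
\]
Hence $(8+2^{3-g})\lambda-\delta$ is $\Q$-effective. Since $\lambda$ is big and
$8+2^{3-g}<8+4/g=1/\mu_0$, the divisor $L$ is big.

Put $E=13\sum_{h\ge1}(\mu_h-\mu_0)\delta_h$. This is an effective boundary divisor,
and $L-E$ is a positive multiple of $\mathsf M$. By Theorem~\ref{thm:moriwaki},
Proposition~\ref{prop:bounded} applies at every $x\in M_g$. With $k=13m$, it gives
a form $s$ with $s(x)\ne0$ and the required orders along $\delta_0$ and along
$\delta_h$ for $h\ge2$.

For $\delta_1$, regard $s$ as a section of $k\lambda-\sum\ord_i(s)\delta_i$ which is
not identically zero on $\delta_1$. Attach a general pencil of plane cubics to a
general pointed curve of genus $g-1$. On the resulting family, $\lambda$, $\delta_0$
and $\delta_1$ have degrees $1$, $12$ and $-1$, and the other $\delta_h$ have degree
zero. The family passes through a general point of $\delta_1$, so
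$k-12\ord_0(s)+\ord_1(s)\ge0$. Therefore
\[
 \ord_1(s)\ge k(12\mu_0-1)=k\mu_1.\qedhere
\]
\end{proof}

\section{Stable base loci}\label{sec:base-loci}

\begin{theorem}[Stable base loci]\label{thm:main}
Let $D=a\lambda-\sum b_i\delta_i$ be a $\Q$-divisor on $\Mb_g$ with $a>0$. If
\begin{equation}\label{eq:main}
 b_0\le a\mu_0,\qquad b_1\le a\mu_1,\qquad b_h<a\mu_h\quad(2\le h\le g/2),
\end{equation}
then $\bB(D)\cap M_g=\varnothing$. Otherwise $H_g\subset\bB(D)$.
\end{theorem}
\begin{proof}
Assume \eqref{eq:main}. Take $m$ sufficiently divisible, with $m(a\mu_h-b_h)\ge c$
for all $h\ge2$. By \eqref{eq:sections}, the forms of weight $ma$ in
Theorem~\ref{thm:existence} are sections of $mD$. They have no common zero in $M_g$.

Conversely, suppose that a section $s$ of $mD$, for some $m>0$, is nonzero at a
point of $H_g$. It is a form of weight $ma$ with $\ord_i(s)\ge mb_i$, and
Theorem~\ref{thm:bound} gives \eqref{eq:main}.
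\end{proof}

\begin{remark}\label{rem:nonpositive}
The boundary of $M_g$ in the Satake compactification has codimension at least two.
So there are no nonzero forms of negative weight, and those of weight zero are
constant. For $a\le0$, it follows that $\bB(D)$ lies in the boundary if $a=0$ and all
$b_i\le0$, and is the whole of $\Mb_g$ otherwise.
\end{remark}

\begin{corollary}[The Moriwaki divisor]\label{cor:moriwaki}
If $g=3$, then $\bB(\mathsf M)\cap M_g=\varnothing$. If $g\ge4$, then every algebraic
section of a positive multiple of $\mathsf M$ on the locus of curves of compact type
vanishes on $H_g$. In particular, $H_g\subset\bB(\mathsf M)$, and the biextension
line bundle is not semiample on that locus.
\end{corollary}
\begin{proof}
For $g=3$ there is no index $h\ge2$, and we apply Theorem~\ref{thm:main}. For $g\ge4$,
a section as in the statement is a form of some weight $k>0$ with
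$\ord_2\ge k\mu_2$. It vanishes on $H_g$ by Theorem~\ref{thm:bound}. The biextension
line bundle on curves of compact type has class $\mathsf M$ \cite{HR,Hain}.
\end{proof}

Theorem~\ref{thm:bound} involves one boundary divisor at a time. It therefore gives
a vanishing criterion for Siegel modular forms with no condition at the cusp.

\begin{corollary}\label{cor:siegel}
Let $2\le h\le g/2$. Let $s$ be a Siegel modular form of weight $k>0$ for
$\mathrm{Sp}_{2g}(\Z)$. If $s$ vanishes to order at least $kh(g-h)/(2g+1)$ along the
block diagonal matrices with blocks of sizes $h$ and $g-h$, then $s$ vanishes at
every hyperelliptic Jacobian.
\end{corollary}
\begin{proof}
The off-diagonal block of the period matrix vanishes along $\delta_h$. Hence the
pullback of $s$ to $\cM_g$ is zero or has $\ord_h\ge k\mu_h$.
\end{proof}

\appendix
\section{Symmetric functions with poles on the diagonals}\label{sec:symmetric}

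For $J\subset\{1,\ldots,n\}$ with $|J|\ge2$, let $L_J\subset\C^n$ be the subspace on
which the coordinates indexed by $J$ agree. Write $v_J(R)$ for the order of a
rational function $R$ along $L_J$. If $R$ is translation-invariant, this is its order
in $\varepsilon$ after the substitution $e_i=\varepsilon e_i'$, $i\in J$, for general
values of the $e_i'$ and of the other variables. If $R$ is symmetric, it depends
only on $j=|J|$, and we denote it by $v_j$.

The two inequalities in the next proof are analogues of the test-curve inequalities
of Keel--McKernan \cite{KMc}, whose result covers the case $d=0$.

\begin{lemma}\label{lem:symmetric}
Let $2\le r\le n/2$ and $0\le d<n-r$. Let $R$ be a nonzero regular function on
$\Conf_n$ which is symmetric, translation-invariant and homogeneous of degree $d$.
If $v_r\ge0$, then $R$ is a polynomial.
\end{lemma}
\begin{proof}
\emph{Step 1. Initial forms.}
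Write $R=P/\Delta^p$, where $P$ is a polynomial and $\Delta=\prod_{i<l}(e_i-e_l)$.
Let $J=\{1,\ldots,j\}$, with $2\le j\le n-2$. We use the coordinates
\[
 x=e_1,\qquad z_i=e_i-e_1\quad(2\le i\le j),\qquad e_l\quad(l>j).
\]
For a polynomial $P$, let $P_J$ be its part of lowest degree in $z$. Put
$R_J=P_J/\Delta_J^p$, where
\[
 \Delta_J=\prod_{i<l\le j}(e_i-e_l)\prod_{l>j}(x-e_l)^j\prod_{j<i<l}(e_i-e_l).
\]
The function $R_J$ is homogeneous of degree $v_j$ in $z$. In the remaining variables
it is translation-invariant and homogeneous of degree $d-v_j$.

Suppose that $J'$ contains $J$, is contained in $J$, or is disjoint from $J$.
Then scaling $z$ preserves $L_{J'}$ and all powers of its ideal, so
$v_{J'}(P_J)\ge v_{J'}(P)$. Counting linear factors gives
$v_{J'}(\Delta_J)=v_{J'}(\Delta)$. Hence
\begin{equation}\label{eq:initial}
 v_{J'}(R_J)\ge v_{|J'|}.
\end{equation}

We also need an observation about a translation-invariant homogeneous polynomial.
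Its degree in one variable equals its total degree minus its order along the locus
where all the other variables agree. This is seen by setting one of the other
variables equal to zero. The same identity then holds for quotients of such polynomials.

\emph{Step 2. Moving inside the cluster.}
We claim that
\begin{equation}\label{eq:inner}
 (j-2)v_j\ge j\,v_{j-1}\qquad(3\le j\le n-2).
\end{equation}
Give $x$ and the $e_l$, $l>j$, general values. Then $P_J$ becomes a nonzero
polynomial in $z$, which we regard as a translation-invariant polynomial $P_0$ in
$e_1,\ldots,e_j$. It is homogeneous of degree $w=v_j+p\binom j2$.
By \eqref{eq:initial}, it has order at least $v_{j-1}+p\binom{j-1}2$ where any $j-1$
of the variables agree. So its degree in each variable is at most
\[
 m=v_j-v_{j-1}+p(j-1).
\]
The polynomials with this degree bound form the $\mathfrak{sl}_2$-module
$(\Sym^m\C^2)^{\otimes j}$, with lowering operator $\sum\partial/\partial e_i$.
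In it, $P_0$ is a lowest-weight vector of weight $2w-jm$. Thus $2w\le jm$,
which is \eqref{eq:inner}.

\emph{Step 3. Moving the cluster.}
We claim that
\begin{equation}\label{eq:outer}
 (n-j)(v_{j+1}-v_j)\le d-v_j-v_{n-j}\qquad(2\le j\le n-2).
\end{equation}
Regard $R_J$ as a nonzero rational function of $x$, with the other variables general.
Its finite poles are among the $n-j$ points $x=e_l$. Since $R_J$ is homogeneous in
$z$, its order at such a point is $v_{J\cup\{l\}}(R_J)-v_j$, which is at least
$v_{j+1}-v_j$. By the observation in Step~1, its degree in $x$ is
$d-v_j-v_{J^c}(R_J)$, which is at most $d-v_j-v_{n-j}$. The degree is the sum of the
orders at all finite points, and \eqref{eq:outer} follows.

\emph{Step 4. Descending induction.}
Since $v_r\ge0$, inequality \eqref{eq:inner} gives $v_j\ge0$ for $r\le j\le n-2$.
Let $2\le j<r$, and assume that $v_{j+1}\ge0$. We have $n-j\ge r$, so $v_{n-j}\ge0$.
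Then \eqref{eq:outer} gives
\[
 (n-j-1)\,v_j\ge-d.
\]
As $n-j-1\ge n-r>d$ and $v_j$ is an integer, $v_j\ge0$. We arrive at $v_2\ge0$.
Thus $R$ has no pole along any diagonal, and is a polynomial.
\end{proof}

\end{document}
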